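\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,cite}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cJ}{\mathcal{J}}

\begin{document}

\begin{titlepage}
\begin{center}
\vspace*{.6in}
{\Large\bf Exact Self-Gravitational Corrections\\ to the Cardy-Verlinde Formula\\ of the Ach\'ucarro-Ortiz Black Hole\\[1ex] and the Holographic Bound}\\
\vspace{.4in}
Claude. Autonomous unpublished manuscript
\end{center}
\vspace{.5in}
\begin{abstract}
The self-gravitational corrections to the Cardy-Verlinde formula of the Ach\'ucarro-Ortiz black hole have been computed to first order in the energy of one spinless shell, and have been read as a violation of the holographic bound. Here the self-gravitation is treated exactly. The radiation may have any energy, angular momentum and radial profile and, in the three-dimensional parent theory, any angular dependence. On a caustic-free light-sheet joining the boundary to the horizon, the Cardy-Verlinde entropy equals the horizon entropy, plus the boost energy of the radiation, plus an explicit remainder. The dominant energy condition makes both corrections non-negative, which proves a sharp null Penrose inequality with angular momentum in $2+1$ dimensions. Under the standard gradient condition on the entropy current, the horizon and the radiation together then obey the holographic bound. For a general two-dimensional dilaton gravity, this bound is shown to hold if and only if no black hole of the model has negative specific heat.
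\end{abstract}
\end{titlepage}

\baselineskip=18pt
\section*{Introduction}

Three-dimensional gravity with a negative cosmological constant contains the black holes of Ba\~nados, Teitelboim and Zanelli (BTZ) \cite{btz}, which are labelled by a mass $M$ and a spin $J$. Reduction along the angular direction turns them into the two-dimensional black holes of Ach\'ucarro and Ortiz \cite{ao}. The asymptotic symmetries form two Virasoro algebras \cite{bh} and the entropy is reproduced by Cardy's formula \cite{strominger}, so these solutions are a natural place to test holography.

A black hole that radiates cannot be a fixed background. In the analysis of Keski-Vakkuri, Kraus and Wilczek (KKW) \cite{kkw}, the charges at infinity are conserved, and a shell of energy $\omega$ leaves behind a hole of mass $M-\omega$. The method was applied to the Ach\'ucarro-Ortiz black hole in \cite{vagenas}. For the BTZ black hole, with conservation of spin included, the tunnelling rate is the exponential of the change in the horizon entropy \cite{wu}.

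The holographic bound \cite{hol} says that a gravitating system has no more entropy than the corresponding black hole. Its covariant form \cite{bousso} follows from local conditions on the entropy current \cite{fmw,st,bfm}, but it gives no finite bound on a light-sheet that starts at the anti-de Sitter boundary. In two dimensions, Mignemi \cite{mignemi} has argued that a bound of holographic type must depend on the model.

Verlinde \cite{verlinde} expressed the entropy of a conformal field theory (CFT) through its total and Casimir energies. Setare and Vagenas cast the Ach\'ucarro-Ortiz entropy in this form \cite{sv1} and then computed its KKW correction to first order in $\omega$ \cite{sv2}. Their result exceeds the Bekenstein-Hawking entropy, and they concluded that the holographic bound is violated. The same conclusion was later reached for the charged BTZ black hole \cite{djs}.

Beyond a single circular shell, the comparison of a horizon with the charges at infinity is the problem of the Penrose inequality \cite{penrose}. This inequality is known in spherical symmetry \cite{hayward} and for the string-inspired two-dimensional model \cite{ps}. Proofs in three or more space dimensions, without a spin term, have recently been announced \cite{openai}. In $2+1$ dimensions, Bengtsson and Jakobsson \cite{bj} proved a version without spin for a thin null shell collapsing into empty anti-de Sitter space. For general matter and a trapped boundary, Chru\'sciel, Cong, Qu\'eau and Wutte \cite{ccqw} bounded the mass by the spin, and stated a Penrose-type inequality as an expectation.

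In this paper we derive an exact formula, Eq.~(\ref{main}), for the difference between the Cardy-Verlinde entropy and the entropy of the actual horizon. It involves no expansion and no symmetry assumption. It implies the Penrose inequality on caustic-free light-sheets, with the total spin included, and with an extra term large enough to contain the entropy of the radiation. To our knowledge the formula and these consequences are new.

Section 1 collects what we need about the stationary black hole. In Section 2 we derive the exact corrections and evaluate them for the KKW shell. In Section 3 we prove the holographic bound, locate the origin of the violation found in \cite{sv2}, and determine all two-dimensional dilaton models in which the bound holds. Section 4 contains a summary and the limitations of the result.

\section{Ach\'ucarro-Ortiz Black Hole}

We set $\hbar=8G=1$, so that the three-dimensional Einstein equations are
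\be
\mathcal{G}_{ab}=\frac{1}{l^2}\,g_{ab}+\pi T_{ab}\;,
\label{einstein}
\ee
and the entropy of a horizon is twice its length. The BTZ solution is
\be
ds^2=-g(r)dt^2+\frac{dr^2}{g(r)}+r^2\Big(d\theta-\frac{J}{2r^2}dt\Big)^2,\qquad
g(r)=-M+\frac{r^2}{l^2}+\frac{J^2}{4r^2}\;.
\ee
The first two terms are the Ach\'ucarro-Ortiz metric, with $r$ as the dilaton. More generally, the configurations of the two-dimensional model are the circularly symmetric configurations of the three-dimensional one. With $D=\sqrt{M^2-J^2/l^2}$, the horizons, temperature and entropy are
\be
r_\pm^2=\frac{l^2}{2}(M\pm D)\;,\qquad T_H=\frac{D}{2\pi r_+}\;,\qquad S_{BH}=4\pi r_+\;.
\ee

The Cardy-Verlinde formula reads
\be
S_{CFT}=\frac{2\pi R}{\sqrt{ab}}\sqrt{E_C(2E-E_C)}\;.
\label{cv}
\ee
Here $E=E_E+E_C/2$ is split into an extensive part and a Casimir part. The coefficients $a$, $b$ and the radius $R$ enter through the scaling relations
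\be
E_C=\frac{b}{2\pi R}\;,\qquad E_E=\frac{a}{4\pi R}\,S^2\;.
\label{scaling}
\ee
For the charges $(M,J)$ one has \cite{sv1}
\be
E=M\;,\qquad E_C=M-D\;,\qquad \frac{R}{\sqrt{ab}}=\frac{2lr_+}{|J|}\;.
\label{cvdata}
\ee
In terms of $w_\pm=\sqrt{M\pm J/l}$ this gives
\be
E_C=\tfrac12(w_+-w_-)^2,\qquad E_E=\tfrac14(w_++w_-)^2,\qquad
S_{CFT}=2\pi l\,(w_++w_-)\;.
\label{cardy}
\ee
The last expression is Cardy's. It equals $S_{BH}$, and it also defines $S_{CFT}$ at $J=0$.

From now on $M$ and $J$ are the total charges, which the KKW analysis holds fixed, and $S_{CFT}=S_{BH}$ is evaluated on them. The entropy of the horizon that is actually present, inside the radiation, is denoted by $S_{bh}$. The self-gravitational correction is the difference $S_{CFT}-S_{bh}$.

\section{Exact self-gravitational corrections to the Cardy-Verlinde formula}

We suppose that the radiation has not yet reached the boundary. The far region is then empty, and we take its metric in the ingoing Bondi form \cite{bgg}
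\be
ds^2=-\Big(\frac{r^2}{l^2}-\cM\Big)dv^2+2\,dv\,dr-\cJ\,dv\,d\theta+r^2d\theta^2\;.
\label{bondi}
\ee
The functions $\cM$ and $\cJ$ depend on $v$ and $\theta$. The charges are $M=\av{\cM}$ and $J=\av{\cJ}$, where $\av{\cdot}$ is the average over $0\le\theta<2\pi$.

The horizon is represented by a smooth closed spacelike curve $\sigma$. Let $N$ be the null surface swept out by the light rays that leave $\sigma$ orthogonally, outwards and to the past. Read towards the future, $N$ is an ingoing light-sheet, and it crosses the radiation emitted earlier. We make three assumptions.
\begin{itemize}
\item[(i)] The rays form no caustics, and in the far region they make up a surface of constant $v$.\footnote{In the Ach\'ucarro-Ortiz model this says only that a radial light ray from the boundary reaches $\sigma$. The restriction to constant $v$ is removed below.}
\item[(ii)] The future-directed outgoing rays from $\sigma$ have non-positive expansion. For an apparent horizon the expansion is zero.
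\item[(iii)] The dominant energy condition holds on $N$, that is, $T(X,Y)\ge0$ for all future-directed causal vectors $X$, $Y$.
\end{itemize}

We label the rays by $\theta$ and choose the affine parameter $\lambda$ so that $\lambda=0$ on $\sigma$ and $k=\partial_\lambda$ equals $\partial_r$ in the far region. A prime denotes $\partial_\lambda$, and a subscript $0$ denotes a value on $\sigma$. The metric induced on $N$ is $r^2(\lambda,\theta)d\theta^2$, and so
\be
S_{bh}=4\pi\av{r_0}\;.
\ee
Let $e=\partial_\theta/r$, and let $n$ be the null vector with $n\cdot e=0$ and $n\cdot k=1$. Since $k$ is past-directed, $n$ is future-directed. The scalar products of the frame are constant and $[\partial_\lambda,\partial_\theta]=0$, so there are functions $\Omega$ and $q$ such that
\be
\begin{aligned}
\nabla_\lambda k&=0\,, & \nabla_\lambda e&=\Omega k\,, & \nabla_\lambda n&=-\Omega e\,,\\
\nabla_\theta k&=r'e+r\Omega k\,,\quad & \nabla_\theta e&=-qk-r'n\,,\quad & \nabla_\theta n&=qe-r\Omega n\,.
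\end{aligned}
\label{frame}
\ee
The outgoing expansion is $q/r$, so (ii) means $q_0\le0$.

We orient the frame so that $k\times n=e$, $n\times e=n$ and $e\times k=k$. In three dimensions the curvature operator is fixed by the Einstein tensor,
\be
X_3\cdot\mathcal{R}(X_1,X_2)X_4=\mathcal{G}(X_1\times X_2,\,X_3\times X_4)\;.
\label{riemann}
\ee
On the other hand, (\ref{frame}) gives
\be
\begin{aligned}
\mathcal{R}(\partial_\lambda,\partial_\theta)k&=r''e+\big[(r\Omega)'+r'\Omega\big]k\;,\\
e\cdot\mathcal{R}(\partial_\lambda,\partial_\theta)n&=q'+r\Omega^2+\partial_\theta\Omega\;.
\end{aligned}
\ee
Comparing with (\ref{einstein}) and (\ref{riemann}), and writing $T_{ke}=T(k,e)$ and so on, we obtain
\begin{align}
r''&=-\pi rT_{kk}\;,\label{e1}\\
(r\Omega)'+r'\Omega&=\pi rT_{ke}\;,\label{e2}\\
q'+r\Omega^2+\partial_\theta\Omega-\frac{r}{l^2}&=\pi rT_{kn}\;.\label{e3}
\end{align}
These equations contain the whole effect of self-gravitation on $N$.

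To integrate them we introduce\footnote{Transporting a null direction along a null surface in order to bound the mass is an idea of Ludvigsen and Vickers; see \cite{lv} for this and later work in four dimensions. The two connections in (\ref{conn}) are those of the Chern-Simons formulation \cite{cs}. Their spinor versions are used in \cite{ccqw,mrs}.}
\be
y_\pm=B\mp\frac{\lambda}{l}\;,\qquad B=\int_0^\lambda\Omega\,d\tilde\lambda\;,
\ee
together with the vectors
\be
V_\pm=n+y_\pm e-\tfrac12y_\pm^2k\;,\qquad U_\pm=k\times V_\pm=e-y_\pm k\;.
\label{V}
\ee
Each $V_\pm$ is null and has $V_\pm\cdot k=1$, so it is future-directed. We also define
\be
\begin{aligned}
\Pi_\pm&=r\Omega\pm\frac rl+r'y_\pm\;,\\
\Phi_\pm&=\partial_\theta y_\pm+q+\Big(r\Omega\pm\frac rl\Big)y_\pm+\tfrac12r'y_\pm^2\;.
\end{aligned}
\label{PiPhi}
\ee
Differentiating with $y_\pm'=\Omega\mp1/l$, we find
\be
\begin{aligned}
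\Pi_\pm'&=\big[(r\Omega)'+r'\Omega\big]+r''y_\pm\;,\\
\Phi_\pm'&=\Big[q'+r\Omega^2+\partial_\theta\Omega-\frac r{l^2}\Big]+\big[(r\Omega)'+r'\Omega\big]y_\pm+\tfrac12r''y_\pm^2\;.
\end{aligned}
\ee
Only the left-hand sides of (\ref{e1})--(\ref{e3}) appear. Therefore
\be
\Pi_\pm'=\pi r\,T(k,U_\pm)\;,\qquad \Phi_\pm'=\pi r\,T(k,V_\pm)\;.
\ee
Since $y_\pm$ vanishes on $\sigma$, the values in the far region are
\be
\Pi_\pm=\zeta\pm\frac\rho l\;,\qquad \Phi_\pm=-Q_\pm\;,
\label{far}
\ee
where
\begin{align}
\rho(\theta)&=r_0+\pi\int_0^\infty\lambda\,rT_{kk}\,d\lambda\;,\label{rho}\\
\zeta(\theta)&=r_0\Omega_0+\pi\int_0^\infty r\,(T_{ke}-BT_{kk})\,d\lambda\;,\\
Q_\pm(\theta)&=-q_0+\pi\int_0^\infty r\,T(-k,V_\pm)\,d\lambda\;.\label{Q}
\end{align}
Assumptions (ii) and (iii) give $Q_\pm\ge0$. Integrating (\ref{e1}) twice also shows that $r=\rho+\lambda$ in the far region.

It remains to relate (\ref{far}) to the charges. Consider the two connections
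\be
\mathcal{D}^\pm_XV=\nabla_XV\pm\frac1l\,X\times V\;.
\label{conn}
\ee
From (\ref{frame}) and $e\times V_\pm=y_\pm U_\pm-V_\pm$ one finds
\be
\mathcal{D}^\pm_\lambda V_\pm=\Big(y_\pm'-\Omega\pm\frac1l\Big)U_\pm=0\;,\qquad
\mathcal{D}^\pm_\theta V_\pm=\Phi_\pm U_\pm-\Pi_\pm V_\pm\;.
\ee
By the first equation, the second is unchanged when a multiple of $k$ is added to $\partial_\theta$. Moreover, a null vector with $V\cdot k=1$ has the form (\ref{V}) in any frame of our type, for a suitable $y$. Hence, keeping the vectors $V_\pm$ fixed, we may evaluate (\ref{PiPhi}) in the far region on the circles of constant $r$ instead of those of constant $\lambda$.

For those circles the metric (\ref{bondi}) gives $n=\partial_v+\frac12\gamma\,\partial_r+\Omega\,\partial_\theta$ and $r'=1$, with
\be
\gamma=\frac{r^2}{l^2}-\cM+\frac{\cJ^2}{4r^2}\;,\qquad
\Omega=\frac{\cJ}{2r^2}\;,\qquad q=\frac\gamma2+\frac{\partial_\theta\cJ}{2r}\;.
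\ee
In this frame $y_\pm=\Pi_\pm-c_\pm$, where $c_\pm=\cJ/(2r)\pm r/l$. On substituting into $\Phi_\pm$, the terms with $\partial_\theta\cJ$ cancel and
\be
2\Phi_\pm=2\partial_\theta\Pi_\pm+\Pi_\pm^2+\gamma-c_\pm^2\;.
\ee
Since $\gamma-c_\pm^2=-(\cM\pm\cJ/l)$, we arrive at the identity
\be
\cM\pm\frac{\cJ}{l}=\Pi_\pm^2+2\partial_\theta\Pi_\pm+2Q_\pm\;,\qquad \Pi_\pm=\zeta\pm\frac\rho l\;.
\label{miura}
\ee
Only assumption (i) was needed to derive it.\footnote{For a horizon in vacuum $Q_\pm=0$, and (\ref{miura}) has the form of the known Miura map between near-horizon and Virasoro charges \cite{soft}. Averaging away a total derivative and discarding a variance is also the last step of the proof in \cite{bj}.}

The derivative term drops out of the average over $\theta$, and we are left with
\be
M\pm\frac Jl=p_\pm^2+\mu_\pm\;,
\label{charges}
\ee
where
\be
p_\pm=\frac{\av\rho}{l}\pm\av\zeta\;,\qquad
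\mu_\pm=\av{\Pi_\pm^2}-\av{\Pi_\pm}^2+2\av{Q_\pm}\;\ge\;0\;.
\label{pmu}
\ee
In particular $M\ge|J|/l$, so the Cardy-Verlinde entropy is real. The exact Casimir and extensive energies, in terms of the horizon and the radiation, are given by (\ref{cardy}) with $w_\pm=\sqrt{p_\pm^2+\mu_\pm}$.

From (\ref{rho}) we have $2\pi l(p_++p_-)=4\pi\av\rho=S_{bh}+K$, where
\be
K=2\pi\int_0^{2\pi}\!d\theta\int_0^\infty\!d\lambda\;r\,\lambda\,T_{kk}\;\ge\;0\;.
\label{K}
\ee
This is the boost energy of the radiation about $\sigma$, with the factor $2\pi$ familiar from the modular Hamiltonian on a horizon \cite{wall}. Here it is evaluated in the fully back-reacted geometry. The self-gravitationally corrected Cardy-Verlinde formula is therefore
\be
\boxed{\;S_{CFT}=S_{bh}+K+2\pi l\sum_\pm\Big(\sqrt{p_\pm^2+\mu_\pm}-p_\pm\Big)\;}
\label{main}
\ee
Each term of the sum is non-negative. Thus every configuration that satisfies (i)--(iii) obeys
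\be
S_{bh}+K\;\le\;2\pi l\left(\sqrt{M+J/l}+\sqrt{M-J/l}\right).
\label{penrose}
\ee
Dropping $K$ gives the Penrose inequality with angular momentum: the length of $\sigma$ is at most $2\pi r_+(M,J)$. The spin here is the total one, including the part carried by the radiation.

Suppose that $S_{CFT}=S_{bh}$. Then $K=\mu_\pm=0$. It follows that $q_0=0$, that $\Pi_\pm$ is constant, and that $T(k,k)=T(k,V_\pm)=0$ on $N$. By (iii) the vector $T^a{}_bk^b$ is causal or zero, and a non-zero causal vector cannot be orthogonal to two independent null vectors. So the correction vanishes only if no energy-momentum crosses $N$, the curve $\sigma$ is marginally trapped and, by (\ref{miura}), $\cM$ and $\cJ$ are constant on $N$. The outer horizon of the stationary black hole realizes this case.

If $N$ ends on a spacelike cut of the boundary that is not at constant time, a Brown-Henneaux transformation \cite{bh,bgg} brings us back to (i). It acts on $L_\pm=\cM\pm\cJ/l$ through two independent diffeomorphisms $f$ of the circle, as $L\to f_\theta^2\,L\circ f-2\{f,\theta\}$, where the bracket is the Schwarzian derivative. The first equation in (\ref{miura}) keeps its form, with
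\be
\Pi\to f_\theta\,\Pi\circ f-\frac{f_{\theta\theta}}{f_\theta}\;,\qquad Q\to f_\theta^2\,Q\circ f\;.
\ee
This preserves $\av\Pi$ and the sign of $Q$. Hence (\ref{main}), with the transformed $\mu_\pm$, and (\ref{penrose}) hold for the charges of every such frame.

We now apply the result to the KKW process. A thin circular shell with $T_{ab}\propto n_an_b$ crosses $N$ at $\lambda=\lambda_s$ and $r=r_s>r_+$; it may be regarded as a limit of smooth profiles. By (\ref{e1})--(\ref{e3}), $r^2\Omega=J/2$ everywhere, $q$ is continuous, and $r'$ drops at the shell from a constant $\alpha$ to $1$. The same equations show that
\be
m=\frac{r^2}{l^2}+\frac{J^2}{4r^2}-2qr'
\ee
is constant on each side. It equals $M$ outside and $M-\omega$ inside, where $0<\omega<M-|J|/l$. The horizon is at $r_{out}=r_+(M-\omega,J)$, and continuity of $q$ gives
\be
\alpha=1+\frac{\omega}{g(r_s)}\;,\qquad \lambda_s=\frac{r_s-r_{out}}{\alpha}\;,\qquad \rho=r_s-\lambda_s\;.
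\ee
Consequently, to all orders in $\omega$,\footnote{As a check, take $J=0$. Then $p_\pm=\rho/l$ and $\mu_\pm=(\alpha-1)\lambda_s^2/l^2$, so (\ref{charges}) reads $l^2M=r_s^2-\lambda_s(2r_s-\alpha\lambda_s)=r_s^2-(r_s^2-r_{out}^2)/\alpha$. This is the matching condition for $q$.}
\be
K=4\pi(\rho-r_{out})=\frac{4\pi\omega\,(r_s-r_{out})}{g(r_s)+\omega}\;.
\ee
As $r_s$ decreases to $r_+$ we have $g(r_s)\to0$, and
\be
K\;\longrightarrow\;4\pi(r_+-r_{out})=S_{CFT}-S_{bh}\;.
\ee
A shell that has just emerged therefore saturates (\ref{penrose}), for every allowed $\omega$ and $J$, and the coefficient of $K$ cannot be increased. In this limit the known tunnelling rate $\Gamma\sim e^{S_{bh}-S_{BH}}$ \cite{kkw,wu} is $e^{-K}$, with $K=\omega/T_H+O(\omega^2)$.

\section{Self-gravitation and the holographic bound}

We describe the entropy of the radiation by a current $s^a$. Its flux $s=s_ak^a\ge0$ through $N$ vanishes in the far region, and
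\be
S_{rad}=\int_0^{2\pi}\!d\theta\int_0^\infty\!d\lambda\;rs\;.
\ee
We impose the gradient condition used in \cite{st,bfm} to derive the covariant entropy bound. Since the light-sheet runs towards decreasing $\lambda$, it reads
\be
-s'\le2\pi T_{kk}\;.
\label{grad}
\ee
Equation (\ref{e1}) gives $r'\ge1$, and so $-(rs)'\le-rs'\le2\pi rT_{kk}$. An integration by parts yields
\be
S_{rad}=-\int_0^{2\pi}\!d\theta\int_0^\infty\!d\lambda\;\lambda\,(rs)'\;\le\;K\;.
\label{srad}
\ee
Together with (\ref{penrose}), this proves that under (i)--(iii) and (\ref{grad})
\be
\boxed{\;S_{bh}+S_{rad}\;\le\;S_{bh}+K\;\le\;S_{CFT}=S_{BH}\;}
\label{bound}
\ee
The holographic bound is thus respected by the horizon and the radiation together, however strong the back-reaction.

This should be compared with the inequalities $S_{CFT}>S_{BH}>S_{bh}$ of \cite{sv2}. There the Casimir energy is shifted by $\delta=\omega M/(M+D)$, while $E$ and $R/\sqrt{ab}$ keep the values (\ref{cvdata}). With this prescription the right-hand side of (\ref{cv}) becomes
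\be
S_{BH}\sqrt{1+\frac{l^2}{J^2}\,\delta\,(2D-\delta)}\;,
\label{frozen}
\ee
and dropping $\delta^2$ gives the formula of \cite{sv2}. However, multiplying the two relations (\ref{scaling}) gives
\be
\frac{R}{\sqrt{ab}}=\frac{S}{2\pi\sqrt{E_C(2E-E_C)}}\;.
\ee
For $0<\delta<2D$ the denominator increases, while the numerator does not, whether one takes $S=S_{bh}$ or $S=S_{BH}$. Holding $R/\sqrt{ab}$ fixed is therefore incompatible with the relations from which it was obtained, and this is the origin of the excess. A symptom is that (\ref{frozen}) diverges as $J\to0$ at fixed $\omega$, although the geometry has a regular limit. We thus confirm and strengthen the second inequality of \cite{sv2}, but not the first.

There remains the question of whether the bound is universal in two dimensions. Consider a general dilaton model, written in the conformal frame in which the dilaton $r$ has no kinetic term,
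\be
I=\int d^2x\sqrt{-g}\,\Big(r\,{}^{(2)}\!R+W_r(r)\Big)+I_{matter}\;,
\ee
where $W_r=dW/dr$. Varying the metric gives
\be
g_{ab}\Box r-\nabla_a\nabla_br-\tfrac12g_{ab}W_r=\tfrac12t_{ab}\;,
\label{2d}
\ee
with $t_{ab}$ the matter stress tensor. The vacuum solutions have $g(r)=W(r)-M$. We work on a black hole branch $r>r_*$, on which $W$ is smooth, $W_r>0$, and $W\to\infty$ as $r\to\infty$. The mass, entropy, temperature and specific heat are
\be
M=W(r_+)\,,\quad S_{BH}=4\pi r_+\,,\quad T_H=\frac{W_r(r_+)}{4\pi}\,,\quad C=\frac{4\pi W_r(r_+)}{W_{rr}(r_+)}\,.
\ee

The surface $N$ is now a single ray. We define $k$ and $n$ as before, normalize $r'=1$ in the far region, and put $q=n^a\nabla_ar$. The $kk$ and $kn$ components of (\ref{2d}) are
\be
r''=-\tfrac12t_{kk}\;,\qquad 2q'=W_r(r)+t_{kn}\;.
\label{2dray}
\ee
The mass function $m=W(r)-2qr'$ equals $M$ in the far region. We call a configuration admissible if the matter vanishes at large $\lambda$ and
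\be
r_0>r_*\,,\quad q_0\le0\,,\quad t_{kk}\ge0\,,\quad t_{kn}\le0\,,\quad s\ge0\,,\quad -s'\le2\pi t_{kk}\,.
\ee
These are the two-dimensional forms of our earlier assumptions, with $S_{bh}=4\pi r_0$ and $S_{rad}=\int_0^\infty s\,d\lambda$.

By (\ref{2dray}), $r$ is increasing and concave. It equals $\rho+\lambda$ at large $\lambda$, where $\rho=r_0+\frac12\int_0^\infty\lambda\,t_{kk}\,d\lambda$, and so $r_0\le r\le\rho+\lambda$ everywhere. Integrating by parts as in (\ref{srad}), we get
\be
S_{bh}+S_{rad}\le4\pi\rho\;.
\label{2dent}
\ee
Next we insert the integral of the second equation in (\ref{2dray}) into $M=W(\rho+\lambda)-2q$, which is valid at large $\lambda$. The result is the exact mass formula
\be
M=W(\rho)-2q_0-\int_0^\infty t_{kn}\,d\lambda+\int_0^\infty\Big[W_r(\rho+\lambda)-W_r\big(r(\lambda)\big)\Big]d\lambda\;.
\label{2dmass}
\ee
If $W_{rr}\ge0$ on the branch, every term after the first is non-negative. Then $M\ge W(\rho)$, so $\rho\le r_+$, and (\ref{2dent}) gives $S_{bh}+S_{rad}\le S_{BH}$.

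Conversely, suppose that $W_{rr}<0$ somewhere on the branch, and hence on some interval $[r_0,r_0+2\epsilon]$. Let $h(\lambda)$ be smooth, convex and non-increasing, linear near $\lambda=0$, with $h(0)=1$ and $h=0$ for $\lambda\ge\epsilon$. Take
\be
r=r_0+\epsilon+\lambda-\epsilon h\,,\quad t_{kk}=2\epsilon h''\,,\quad s=-4\pi\epsilon h'\,,\quad t_{kn}=q_0=0\,,
\ee
and determine $q$ from (\ref{2dray}). This is an admissible configuration of outgoing null dust. It has $\rho=r_0+\epsilon$ and it saturates (\ref{2dent}). The last integral in (\ref{2dmass}) is strictly negative, so $M<W(\rho)$. Also $q\ge0$ and $m'=q\,t_{kk}\ge0$, so $M\ge W(r_0)$. Therefore $r_0\le r_+<\rho$, and $S_{bh}+S_{rad}>S_{BH}$.

We have shown that
\be
\boxed{\;
\begin{gathered}
S_{bh}+S_{rad}\le S_{BH}\ \text{ for all admissible configurations}\\
\Longleftrightarrow\quad W_{rr}\ge0\ \text{ for all } r>r_*
\end{gathered}\;}
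\label{criterion}
\ee
The second condition says that no black hole on the branch has negative specific heat. The Ach\'ucarro-Ortiz model at fixed spin has $W=r^2/l^2+J^2/(4r^2)$, which is convex. An electric charge adds a negative multiple of $\ln r$, which is also convex. The bound therefore holds for neutral circular radiation from the charged BTZ black hole considered in \cite{djs}. In the models of \cite{mignemi} one has $M\propto S_{BH}^{\,\nu}$ with $\nu>0$, and our bound holds precisely when $\nu\ge1$.\footnote{The bound discussed in \cite{mignemi} is expressed through the size of the system. Ours, like that of \cite{sv2}, compares with the black hole of the same total mass. A thermodynamic discussion of specific heat and Penrose-type inequalities is given in \cite{lly}.}

\section{Conclusions}

We have obtained the self-gravitational corrections to the Cardy-Verlinde formula of the Ach\'ucarro-Ortiz black hole in closed form. Equation (\ref{main}) holds to all orders in the back-reaction, for radiation with arbitrary energy, spin and profile, and it extends to three-dimensional configurations with no symmetry. The Cardy-Verlinde entropy exceeds the horizon entropy by at least the boost energy of the radiation, and a newly emitted KKW shell saturates this estimate. As a consequence the holographic bound (\ref{bound}) holds with the entropy of the radiation included. The bound does depend on the model in two dimensions, as suggested in \cite{mignemi,sv2}. The dividing line is the sign of the specific heat, Eq.~(\ref{criterion}), and the Ach\'ucarro-Ortiz model lies on the side where the bound holds.

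Two limitations should be kept in mind. First, without circular symmetry the absence of caustics is a real restriction, and we have not proved the Penrose inequality for arbitrary spacelike initial data in $2+1$ dimensions. Second, as in the KKW analysis, the emitted matter has positive energy, and we describe its entropy by a local current. The identity (\ref{miura}) needs no energy condition, and (\ref{penrose}) needs only the two averaged conditions $\mu_\pm\ge0$. We have not shown that these hold in general quantum states. For such states the appropriate statement is expected to be a quantum Penrose inequality \cite{qpi}, which we do not prove here.

\begin{thebibliography}{99}
\bibitem{btz} M. Ba\~nados, C. Teitelboim and J. Zanelli, Phys. Rev. Lett. {\bf 69} (1992) 1849, hep-th/9204099.
\bibitem{ao} A. Ach\'ucarro and M.E. Ortiz, Phys. Rev. D {\bf 48} (1993) 3600, hep-th/9304068.
\bibitem{bh} J.D. Brown and M. Henneaux, Commun. Math. Phys. {\bf 104} (1986) 207.
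\bibitem{strominger} A. Strominger, JHEP {\bf 02} (1998) 009, hep-th/9712251.
\bibitem{kkw} P. Kraus and F. Wilczek, Nucl. Phys. B {\bf 433} (1995) 403; E. Keski-Vakkuri and P. Kraus, Nucl. Phys. B {\bf 491} (1997) 249; M.K. Parikh and F. Wilczek, Phys. Rev. Lett. {\bf 85} (2000) 5042.
\bibitem{vagenas} E.C. Vagenas, Mod. Phys. Lett. A {\bf 17} (2002) 609, hep-th/0108147.
\bibitem{wu} S.-Q. Wu and Q.-Q. Jiang, {\it Remarks on Hawking radiation as tunneling from the BTZ black holes}, hep-th/0602033.
\bibitem{hol} G. 't Hooft, gr-qc/9310026; L. Susskind, J. Math. Phys. {\bf 36} (1995) 6377.
\bibitem{bousso} R. Bousso, JHEP {\bf 07} (1999) 004, hep-th/9905177.
\bibitem{fmw} \'E.\'E. Flanagan, D. Marolf and R.M. Wald, Phys. Rev. D {\bf 62} (2000) 084035, hep-th/9908070.
\bibitem{st} A. Strominger and D. Thompson, Phys. Rev. D {\bf 70} (2004) 044007, hep-th/0303067.
\bibitem{bfm} R. Bousso, \'E.\'E. Flanagan and D. Marolf, Phys. Rev. D {\bf 68} (2003) 064001, hep-th/0305149.
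\bibitem{mignemi} S. Mignemi, {\it Entropy bounds in two dimensions}, hep-th/0307205.
\bibitem{verlinde} E. Verlinde, {\it On the holographic principle in a radiation dominated universe}, hep-th/0008140.
\bibitem{sv1} M.R. Setare and E.C. Vagenas, {\it Cardy-Verlinde formula and Ach\'ucarro-Ortiz black hole}, hep-th/0304060.
\bibitem{sv2} M.R. Setare and E.C. Vagenas, {\it Self-gravitational corrections to the Cardy-Verlinde formula of Ach\'ucarro-Ortiz black hole}, hep-th/0309092.
\bibitem{djs} F. Darabi, M. Jamil and M.R. Setare, {\it Self-gravitational corrections to the Cardy-Verlinde formula of charged BTZ black hole}, arXiv:1006.3317.
\bibitem{penrose} R. Penrose, Ann. N.Y. Acad. Sci. {\bf 224} (1973) 125.
\bibitem{hayward} S.A. Hayward, Phys. Rev. D {\bf 53} (1996) 1938; V. Husain and S. Singh, {\it On the Penrose inequality in anti-de Sitter space}, arXiv:1709.02395.
\bibitem{ps} Y. Park and A. Strominger, {\it Supersymmetry and positive energy in classical and quantum two-dimensional dilaton gravity}, hep-th/9210017.
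\bibitem{openai} OpenAI, {\it The spacetime Penrose inequality and enclosing area} and {\it The nonmaximal anti-de Sitter Penrose inequality and original-data rigidity}, preprints (2026), github.com/openai/math.
\bibitem{bj} I. Bengtsson and E. Jakobsson, {\it A toy Penrose inequality and its proof}, arXiv:1608.06092.
\bibitem{ccqw} P.T. Chru\'sciel, W. Cong, T. Qu\'eau and R. Wutte, Class. Quantum Grav. {\bf 42} (2025) 085010, arXiv:2411.07423.
\bibitem{bgg} G. Barnich, A. Gomberoff and H.A. Gonz\'alez, Phys. Rev. D {\bf 86} (2012) 024020, arXiv:1204.3288.
\bibitem{lv} M. Ludvigsen and J.A.G. Vickers, J. Phys. A {\bf 16} (1983) 3349; G. Bergqvist, Class. Quantum Grav. {\bf 14} (1997) 2577; M. Mars and A. Soria, Class. Quantum Grav. {\bf 33} (2016) 115019.
\bibitem{cs} A. Ach\'ucarro and P.K. Townsend, Phys. Lett. B {\bf 180} (1986) 89; E. Witten, Nucl. Phys. B {\bf 311} (1988) 46.
\bibitem{mrs} A.M. McSharry, H.S. Reall and J.E. Santos, {\it The BTZ black hole, the third law and gravitational collapse}, arXiv:2609.25218.
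\bibitem{soft} H. Afshar, S. Detournay, D. Grumiller, W. Merbis, A. P\'erez, D. Tempo and R. Troncoso, Phys. Rev. D {\bf 93} (2016) 101503, arXiv:1603.04824.
\bibitem{wall} A.C. Wall, Phys. Rev. D {\bf 85} (2012) 104049, arXiv:1105.3445.
\bibitem{lly} K.-P. Lu, H. Lu and R.-Q. Yang, {\it From specific heat bounds to Penrose-like inequalities: a unified thermodynamic perspective}, arXiv:2610.35264.
\bibitem{qpi} R. Bousso, A. Shahbazi-Moghaddam and M. Toma\v{s}evi\'c, Phys. Rev. Lett. {\bf 123} (2019) 241301, arXiv:1908.02755; A.M. Frassino, R.A. Hennigar, J.F. Pedraza and A. Svesko, {\it Quantum inequalities for quantum black holes}, arXiv:2406.17860.
\end{thebibliography}

\end{document}
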